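# The affine group is the exact limit of anonymous prediction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bajpai and Velleman showed that the Hardin–Taylor predictor can be made invariant under all increasing affine changes of time, but not under all smooth ones. They asked where, between these two classes, prediction breaks down. We show that it breaks down immediately. If even one smooth non-affine time change is added to the affine maps, there is a two-valued scenario on which every invariant predictor errs on a non-meagre set. If the added map is analytic, the errors can be forced to have full outer measure in a half-line. This settles the polynomial case, and removes the Continuum Hypothesis from Cody, Cox and Lee's negative answer in the analytic case. By contrast, every countable family of time changes admits a predictor with only countably many errors. The main tool is a freeness theorem for generic compositions of an arbitrary non-Möbius smooth function. It also shows that the affine group is a maximal amenable subgroup of $\mathrm{Diff}^\infty_+(\mathbb R)$.

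## 1. Introduction

We work in ZFC. Fix a set $S\supseteq\{0,1\}$. A *scenario* is a function $f:\mathbb R\to S$. A *predictor* is a map $P$ from scenarios to scenarios such that $P(f)(x)$ depends only on $f|_{(-\infty,x)}$. Its error set on $f$ is
$$\operatorname{Err}(P,f)=\{x:P(f)(x)\ne f(x)\}.$$
Given a family $T\subseteq\mathrm{Homeo}_+(\mathbb R)$, the predictor is *$T$-anonymous* if $P(f\circ t)=P(f)\circ t$ for all $f$ and all $t\in T$. It is then anonymous for the whole group generated by $T$. Following [BV], let $T_2$ be the group of increasing affine maps, and let $T_3$ be the set of increasing $C^\infty$ bijections of $\mathbb R$.

### Previous results

Hardin and Taylor [HT1] constructed a predictor whose error sets are all countable. In [HT2] they made it anonymous for translations, and asked about larger families.

Bajpai and Velleman [BV] obtained countable error sets for $T_2$. They also found a scenario on which every $T_3$-anonymous predictor is correct only countably often. They closed by asking about $T_2\subseteq T\subseteq T_3$, singling out polynomials, analytic functions and computable functions: "At what point do agents start to perform poorly?"

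The best subsequent results are the following.

* Cox and Elpers [CE] extended the positive result to groups whose commutator subgroup acts freely and whose non-identity elements have at most one fixed point. They also treated certain cyclic groups, and extended the negative result to smooth diffeomorphisms. In their paper and the next two, a predictor is called good if its error sets are Lebesgue null.
* Cody, Cox and Lee [CCL] proved, assuming the Continuum Hypothesis (CH), that for a suitable $S$ no good predictor is anonymous for all analytic time changes. They left open whether this holds in ZFC.
* Aldi, Buffkin, Cline and Cox [ABCC] proved the negative result in ZFC for all non-quasi-analytic locally Denjoy–Carleman classes.

All these negative results use *sparse systems* of functions. Sparse analytic systems exist only under CH [CCL], and sparse polynomial systems do not exist at all [ABCC].

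### New results

Our first theorem answers the question of Bajpai and Velleman for every family in their range.

**Theorem 1.** *Let $T_2\subseteq T\subseteq T_3$. The following are equivalent.*

1. *$T=T_2$.*
2. *Some $T$-anonymous predictor has a countable error set on every scenario.*
3. *Some $T$-anonymous predictor has a meagre error set on every scenario.*

*If $T$ consists of analytic functions, these are also equivalent to:*

4. *Some $T$-anonymous predictor has a null error set on every scenario.*

That (1) implies the other statements is the theorem of [BV]. The converses are new. In particular, no good predictor exists for the increasing analytic bijections, which answers the question of [CCL]. None exists for the increasing polynomials either, or even for $T_2\cup\{x^3\}$.

The converses follow from a stronger result whose hypothesis is purely local. Throughout, affine maps count as Möbius maps.

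**Theorem 2.** *Let $G\le \mathrm{Homeo}_+(\mathbb R)$ contain $T_2$. Suppose some $h_0\in G$ is $C^\infty$ with positive derivative on an open interval $I_0$, and is not Möbius on any subinterval of $I_0$.*

*(a) There is $f:\mathbb R\to\{0,1\}$ such that, for every $G$-anonymous $P$, the set $\operatorname{Err}(P,f)$ is non-meagre in every open subinterval of $(0,\infty)$.*

*(b) If $h_0$ is analytic on $I_0$, there is $f:\mathbb R\to\{0,1\}$ such that, for every $G$-anonymous $P$, the set $\operatorname{Err}(P,f)$ meets every nonempty perfect subset of $(0,\infty)$. In particular, it has full outer measure there.*

*(c) $G$ contains a free group of uncountable rank.*

As we shall see, every non-affine member of $T_3$ can serve as $h_0$. So (c) shows that $T_2$ is maximal among the subgroups of $\mathrm{Diff}^\infty_+(\mathbb R)$ that are amenable as discrete groups.

On the positive side, we identify the only obstruction to prediction (Proposition 4) and deduce the following.

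**Theorem 3.** *For every countable $T\subseteq\mathrm{Homeo}_+(\mathbb R)$, such as the computable increasing bijections, some $T$-anonymous predictor has only countable error sets.*

Two limits should be noted. We do not prove that (4) implies (1) for arbitrary smooth $T$. Also, Theorem 2(b) gives errors of full outer measure, whereas the CH construction of [CCL] gives errors almost everywhere.

### Method

The main step is Proposition 7: a certain finite-dimensional family of elements of $G$ satisfies no group law, even locally. Freeness theorems for specific functions, namely powers and the exponential, are due to White [W], Cohen [C] and Panazzolo [P]. From White and Cohen we borrow the idea of showing that the tower of fields built along a word keeps growing.

We must do this for an arbitrary function. For a nowhere algebraic function we use derivations, in the spirit of Ax [A]. For an algebraic function we use monodromy.

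## 2. Traps

Fix a group $G\le\mathrm{Homeo}_+(\mathbb R)$. For a scenario $f$, write $x\approx_f y$ if some $t\in G$ satisfies
$$t(x)=y\qquad\text{and}\qquad f\circ t=f\ \text{ on }(-\infty,x).$$
This is an equivalence relation. Call $\{x,y\}$ a *trap* for $f$ if $x\approx_f y$ and $f(x)\ne f(y)$.

If $P$ is $G$-anonymous and $t$ witnesses $x\approx_f y$, then $P(f)(x)=P(f\circ t)(x)=P(f)(y)$. Hence **every trap contains an error of every $G$-anonymous predictor.**

**Proposition 4.** *There is a $G$-anonymous predictor with only countable error sets if and only if no scenario has uncountably many pairwise disjoint traps.*

*Proof.* Necessity has just been shown. For sufficiency we adapt the strategy of [HT1].

For each scenario $g$, let $N_g$ be the union of a maximal family of pairwise disjoint traps. Then $N_g$ is countable, and $g$ is constant on $C\setminus N_g$ for each $\approx_g$-class $C$. Choose a scenario $\hat g$ that is constant on each class and equals $g$ off $N_g$.

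Well-order the scenarios. Given $f$ and $x$, let $g_x$ be the least scenario such that $f=g_x\circ t$ on $(-\infty,x)$ for some $t\in G$. Put $P(f)(x)=\hat g_x(t(x))$.

If $t'$ is another choice, then $t'\circ t^{-1}$ witnesses $t(x)\approx_{g_x}t'(x)$. So $P$ is well defined, and it is clearly a predictor. For $s\in G$, the pairs $(f,s(x))$ and $(f\circ s,x)$ have the same candidate scenarios, with $t$ replaced by $t\circ s$. So $P$ is $G$-anonymous.

Fix $f$. The map $x\mapsto g_x$ is nondecreasing. It is strictly increasing on the set of those $x$ for which $g_{x'}\ne g_x$ for all $x'>x$. That set of reals is therefore well ordered, hence countable.

For any other $x$ there is a rational $q>x$ with $g_q=g_x$. For each rational $q$, fix $t_q\in G$ with $f=g_q\circ t_q$ on $(-\infty,q)$. An error at $x$ then forces $x\in t_q^{-1}(N_{g_q})$. So there are only countably many errors. ∎

*Proof of Theorem 3.* Let $G$ be the countable group generated by $T$. If $t$ witnesses a trap $\{x,t(x)\}$, then $x$ is the least point at which $f\circ t$ and $f$ differ. Thus $t$ determines the trap, and $f$ has only countably many traps. ∎

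## 3. The freeness statement

We shall use the following standard fact.

**Lemma 5.** *Let $\pi_i:M_i\to\mathbb P^1$ $(i=1,2)$ be nonconstant holomorphic maps from compact connected Riemann surfaces, with no common finite critical value. Let $\Delta$ be a finite set containing $\infty$ and all their critical values. Then $\{(a,b):\pi_1(a)=\pi_2(b)\notin\Delta\}$ is connected.*

*Proof.* Take the Galois closures of the two function fields over $\mathbb C(z)$. Every finite point is unramified in one of them, hence in their intersection. Since $\mathbb C$ is simply connected, the intersection is $\mathbb C(z)$. The fields are therefore linearly disjoint, which is the assertion. ∎

Call a function $h$ *algebraic* on an interval if $Q(z,h(z))=0$ there for some nonzero $Q\in\mathbb C[U,V]$. Suppose $h\in G$ is $C^\infty$ with $h'>0$ on an open interval $I$. Call $(h,I)$ *suitable* if one of the following holds.

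* **(N)** $h$ is algebraic on no subinterval of $I$.
* **(A)** $h$ is analytic on $I$, and $Q(z,h(z))=0$ on $I$ for an irreducible $Q\in\mathbb C[U,V]$ of degree at least $2$ in each variable.

**Lemma 6.** *Under the hypotheses of Theorem 2 there is a suitable pair $(h,I)$. If $h_0$ is analytic on $I_0$, we can take $h$ analytic on $I$.*

*Proof.* Suppose $(h_0,I_0)$ does not satisfy (N). A finite closed cover of an interval has a member with interior, so $Q(z,h_0(z))=0$ on a subinterval for some irreducible $Q$. This polynomial involves both variables. It has only finitely many common zeros with $\partial Q/\partial V$, so $h_0$ is analytic on a smaller interval. If both degrees of $Q$ are at least $2$, we have (A).

Otherwise, after replacing $h_0$ by its inverse if necessary, $h_0$ agrees on an interval with a rational function $R$. Its degree $d$ is at least $2$, since it is not Möbius. Choose a small real $c$ such that $R$ and $R+c$ have no common finite critical value.

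Then $h=h_0^{-1}\circ(h_0+c)$ lies in $G$. On some interval it is analytic, has positive derivative, and satisfies $R(h(z))=R(z)+c$. By Lemma 5 the curve $R(V)=R(U)+c$ is irreducible. Both its coordinate projections have degree $d$, so (A) holds. ∎

Fix a suitable pair $(h,I)$. For $\theta=(p,\mu,\nu)\in\Theta:=I\times(0,\infty)^2$ define
$$\varphi_\theta(z)=\frac{h(p+\mu z)-h(p)}{\nu}.$$
This element of $G$ fixes $0$. Its *local version* is its restriction to the open interval $\{z:p+\mu z\in I\}$, which contains $0$.

Consider a word $w=\ell_1\cdots\ell_k$ in the letters $\alpha^{\pm1}$, where the *index* $\alpha$ ranges over $1,\dots,n$. Call $w$ *separated* if $k\ge1$ and consecutive letters have different indices.

For $\boldsymbol\theta\in\Theta^n$, interpret $\alpha^{\pm1}$ as the local version of $\varphi_{\theta_\alpha}$ or its inverse. Let $w(\boldsymbol\theta,z)$ be the result of applying $\ell_1,\dots,\ell_k$ to $z$, in that order. The domain $D_w\subseteq\Theta^n\times\mathbb R$ of this smooth function is open. It is connected, since each of its sections is an interval containing $0$.

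**Proposition 7.** *If $w$ is separated, the identity $w(\boldsymbol\theta,z)=z$ holds on no nonempty open subset of $D_w$.*

We prove this in Sections 5 and 6, using the following notation. To each index $\alpha$ attach two *charts* $\sigma=\alpha^-,\alpha^+$, with affine maps $\chi_\sigma(z)=b_\sigma+m_\sigma z$ given by
$$(b_{\alpha^-},m_{\alpha^-})=(p_\alpha,\mu_\alpha),\qquad (b_{\alpha^+},m_{\alpha^+})=(h(p_\alpha),\nu_\alpha).$$
The letter $\ell_j$ acts as $\chi_{\mathrm{out}(j)}^{-1}\circ g_j\circ\chi_{\mathrm{in}(j)}$, where
$$(\mathrm{in}(j),\mathrm{out}(j),g_j)=\begin{cases}(\alpha^-,\alpha^+,h|_I)&\text{if }\ell_j=\alpha,\\ (\alpha^+,\alpha^-,(h|_I)^{-1})&\text{if }\ell_j=\alpha^{-1}.\end{cases}$$
Put
$$a_0=\chi_{\mathrm{in}(1)},\qquad a_j=\chi_{\mathrm{in}(j+1)}\circ\chi_{\mathrm{out}(j)}^{-1}\quad(1\le j<k),\qquad a_k=\chi_{\mathrm{out}(k)}^{-1},$$
and write $a_j(v)=\lambda_jv+c_j$. The word is then computed by
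$$v_0=z,\qquad u_j=a_{j-1}(v_{j-1}),\qquad v_j=g_j(u_j),\qquad w(\boldsymbol\theta,z)=a_k(v_k).\tag{1}$$

## 4. Proofs of Theorems 1 and 2

### Generic parameters

For $\omega=(\theta,\theta')\in\Theta^2$ put $t_\omega=\varphi_{\theta'}\circ\varphi_\theta\in G$. Its local version is the composite of the two local versions. Let
$$X=\{\xi=(\omega,x):x>0\text{ and }x\text{ is in the domain of the local version of }t_\omega\}.$$
This is an open subset of $\mathbb R^7$.

Write $\theta'=(p',\mu',\nu')$ and $y=t_\omega(x)>0$. The product $y\nu'$ does not depend on $\nu'$. So we may use $y$ in place of $\nu'$ as a coordinate on $X$, and this change of coordinates is analytic if $h$ is analytic on $I$. In particular, $x$ and $y$ are continuous open maps on $X$. Every pair $(x,y)\in(0,\infty)^2$ occurs: take $\mu$ and $\mu'$ small, and then solve for $\nu'$.

For each nonempty reduced word $\gamma$ in $n$ generators, define two subsets of $X^n$:

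* $\mathcal R_\gamma$ is the set of $(\xi_1,\dots,\xi_n)$ such that $\gamma$, evaluated on the local versions of $t_{\omega_1},\dots,t_{\omega_n}$, is defined at $x_1$ and fixes $x_1$.
* $\mathcal R'_\gamma$ is the set where $\gamma(t_{\omega_1},\dots,t_{\omega_n})$ is the identity of $G$.

Expanding each $t_{\omega_i}$ into its two factors turns $\gamma$ into a separated word with $2n$ indices. By Proposition 7, both sets have empty interior. The first is relatively closed in an open set, and the second is closed. So both are nowhere dense.

Say that $\mathcal A\subseteq X$ *avoids* a relation $\mathcal R\subseteq X^n$ if no $n$-tuple of distinct members of $\mathcal A$ lies in $\mathcal R$.

**Lemma 8.** *If $\mathcal A$ avoids every $\mathcal R_\gamma$, there is $f:\mathbb R\to\{0,1\}$ for which $\{x(\xi),y(\xi)\}$ is a trap for every $\xi\in\mathcal A$.*

*Proof.* Form a multigraph with vertex set $(0,\infty)$. For each $\xi=(\omega,x)\in\mathcal A$ and each $0<z\le x$, put an edge $(\xi,z)$ between $z$ and $t_\omega(z)$. All such $z$ lie in the domain of the local version of $t_\omega$. Call the edge *special* if $z=x$.

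Suppose a special edge $(\xi,x)$ lies on a cycle, where loops and double edges count as cycles. Reading the cycle from $x$ gives a word $\gamma$ in distinct elements $\xi_1=\xi,\xi_2,\dots,\xi_n$ of $\mathcal A$. The word is reduced, because a letter followed by its inverse would repeat an edge. Then $(\xi_1,\dots,\xi_n)\in\mathcal R_\gamma$, a contradiction.

So every special edge is a bridge, and every closed walk crosses special edges an even number of times. Choose a root in each component. For $z>0$, let $f(z)$ be the parity of the number of special edges on a walk from the root to $z$. Put $f=0$ on $(-\infty,0]$, a set that every $t_\omega$ preserves.

For $(\omega,x)\in\mathcal A$ we then have $f\circ t_\omega=f$ on $(-\infty,x)$, while $f(t_\omega(x))\ne f(x)$. ∎

### Proof of Theorem 2(a) and (c)

We use the following theorem of Medini, Repovš and Zdomskyy [MRZ].

> Given countably many meagre relations of finite arity on a Polish space, there is a subset that avoids all of them and is non-meagre in every nonempty open set.

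Take such an $\mathcal A\subseteq X$ for the relations $\mathcal R_\gamma$ and $\mathcal R'_\gamma$. It is uncountable, and the corresponding maps $t_\omega$ freely generate a free group. This proves (c).

Take $f$ from Lemma 8. Let $P$ be $G$-anonymous, let $J\subseteq(0,\infty)$ be an open interval, and put $E=J\cap\operatorname{Err}(P,f)$. Every $\xi\in\mathcal A$ in the nonempty open set $x^{-1}(J)\cap y^{-1}(J)$ belongs to $x^{-1}(E)\cup y^{-1}(E)$. This union is therefore non-meagre. Preimages of meagre sets under continuous open maps are meagre, so $E$ is non-meagre. ∎

### Proof of Theorem 2(b)

Take $h$ analytic on $I$, and use the coordinates $(p,\mu,\nu,p',\mu',y,x)$ on $X$. Each $\mathcal R_\gamma$ is the zero set of an analytic function on an open subset of $\mathbb R^{7n}$. This function vanishes identically on no box.

Let $\mathcal F$ be a countable family of analytic functions on open rational boxes, none identically zero, with two properties:

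* It contains the restrictions of the functions just described to all rational boxes in their domains.
* It is closed under substituting a rational number for one variable, whenever the result is not identically zero. Nonzero constants are allowed as functions of no variables.

Call $B\subseteq\mathbb R$ *independent* if no member of $\mathcal F$ vanishes at a tuple of distinct elements of $B$.

We claim that if $B$ is independent, then $B\cup\{z\}$ is independent for all but at most $|B|+\aleph_0$ reals $z$. Let $\Phi\in\mathcal F$, and fill all its arguments but one with a tuple $\mathbf b$ of distinct elements of $B$. There is a rational $q$ with $\Phi(\cdot,q)\not\equiv0$. By independence, $\Phi(\mathbf b,q)\ne0$. So the analytic function $\Phi(\mathbf b,\cdot)$ has only countably many zeros, and the claim follows.

Enumerate the nonempty perfect subsets of $(0,\infty)$ as $(C_\beta)_{\beta<\mathfrak c}$. Each has cardinality $\mathfrak c$. We build an independent set by recursion, adding seven new reals at stage $\beta$. Fewer than $\mathfrak c$ reals have been chosen before that stage, so the claim applies. First add $x_\beta,y_\beta\in C_\beta$. Then add five more reals, from suitable open intervals, so that the seven are the coordinates of a point $\xi_\beta\in X$.

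The set $\{\xi_\beta:\beta<\mathfrak c\}$ avoids every $\mathcal R_\gamma$. Lemma 8 gives a scenario with a trap inside each $C_\beta$. ∎

### Proof of Theorem 1

By [BV], statement (1) implies (2), and hence (3) and (4).

Suppose $h_0\in T\setminus T_2$, and let $J$ be a component of the nonempty open set $\{h_0'>0\}$. Recall that the Schwarzian derivative
$$h_0'''/h_0'-\tfrac32(h_0''/h_0')^2$$
vanishes on a subinterval of $J$ exactly when $h_0$ is Möbius there.

Suppose it vanishes on all of $J$. At a finite endpoint of $J$, the Möbius map would have a finite limit, and so a positive derivative. This contradicts the maximality of $J$. Hence $J=\mathbb R$, the Möbius map has no real pole, and $h_0$ is affine, contrary to assumption.

So the Schwarzian derivative is nonzero on some interval $I_0\subseteq J$, and Theorem 2 applies to the group generated by $T$. Part (a) refutes (2) and (3). If $h_0$ is analytic, part (b) refutes (4). ∎

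It remains to prove Proposition 7.

## 5. Proposition 7 in case (N)

We show that each value $v_j$ in (1) is transcendental over everything computed before it. The following lemma supplies the inductive step.

**Lemma 9.** *Let $\mathbb K$ be a field of characteristic $0$ with commuting derivations $\partial_1,\partial_2$, and let $C=\ker\partial_2$. Let $F$ be a subfield stable under both derivations, containing elements $\lambda,c$ with*
$$\partial_1\lambda=\partial_2c=1,\qquad \partial_2\lambda=\partial_1c=0.$$
*Let $v\in\mathbb K$ be transcendental over $F$, with $\partial_1v=\partial_2v=0$, and put $u=\lambda v+c$. If $y\in\mathbb K$ is algebraic over $F(v)$ and $\partial_1y=v\,\partial_2y$, then $y$ is algebraic over $C(u)$.*

*Proof.* The derivation $\delta=\partial_1-v\partial_2$ preserves $F(v)$ and kills $u$ and $y$. Applying it to the monic minimal equation of $y$ over $F(v)$ shows that it kills every coefficient. So it suffices to prove that each nonzero $\rho\in F(v)$ with $\delta\rho=0$ lies in $C(u)$.

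Write $\rho=A/B$ with $A,B\in F[v]$. Let $\deg$ denote degree in $v$, so that $\deg\rho=\deg A-\deg B$. For $e=1,2$, let $W_e$ be the Wronskian, with respect to $\partial_e$, of the $2N$ elements
$$u^i,\quad u^i\rho\qquad(0\le i<N).$$
Each of these elements $\psi$ is killed by $\delta$, so $\partial_1^r\psi=v^r\partial_2^r\psi$ for all $r$. Therefore
$$W_1=v^{N(2N-1)}W_2.$$
Since $\partial_1$ does not raise degrees,
$$\deg W_1\le N(N-1)+N\deg\rho.$$

Now $B^{2N}W_2$ is the $\partial_2$-Wronskian of the elements $u^iB$ and $u^iA$, so it is a polynomial in $v$. Its degree is at most
$$2N\deg B+N(N-1)+N\deg\rho-N(2N-1)=N(\deg A+\deg B-N).$$
For large $N$ this is negative, so $W_2=0$.

The elements $u^i,u^i\rho$ are thus linearly dependent over $C$. The powers of $u$ alone are independent over $C$, because $\partial_2u=1$. Hence $\rho\in C(u)$. ∎

### Passing to power series

For a smooth function $g$, let $\mathrm{Wr}_N(g)$ be the Wronskian of the functions $z^ig(z)^l$, $0\le i,l\le N$.

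Smooth functions whose Wronskian vanishes on an interval are linearly dependent on a subinterval. To see this, take the shortest initial list whose Wronskian vanishes identically, and a subinterval on which the preceding Wronskian has no zero. So (N) implies that each $\mathrm{Wr}_N(g_j)$ has a nowhere dense zero set.

Suppose $w(\boldsymbol\theta,z)=z$ on a nonempty open set $O\subseteq D_w$. Each $u_j$ has positive $z$-derivative and is therefore an open map. By Baire's theorem there is $o\in O$ with
$$\mathrm{Wr}_N(g_j)(u_j(o))\ne0\qquad\text{for all }j\text{ and }N.\tag{2}$$

Replace every smooth function of $(\boldsymbol\theta,z)$ by its formal Taylor series at $o$. Let $\mathbb K$ be the fraction field of the ring of all real formal series at $o$. Let $F_{-1}\subset\mathbb K$ be the fraction field of the series in $\boldsymbol\theta$ alone. Put $u_0=z$ and
$$L_0=\mathbb R(z),\qquad L_j=\mathbb R\big(g_j^{(r)}(u_j):r\ge0\big)\quad(j\ge1),\qquad F_j=F_{j-1}L_j\quad(j\ge0).$$
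Then $v_j\in L_j$, and $u_j\in F_{j-1}$ for $j\ge1$. By the chain rule, every $F_j$ is stable under all partial derivatives in $(\boldsymbol\theta,z)$.

### The induction

**Claim.** *For $0\le j\le k$, the element $v_j$ is transcendental over $F_{j-1}$.*

This is clear for $v_0=z$. Assume it for some $j<k$.

The map $\boldsymbol\theta\mapsto(\lambda_j,c_j)$ is a submersion. Indeed, both coefficients of $\chi_{\mathrm{in}(j+1)}$ can be varied freely. When $j\ge1$, this leaves $\chi_{\mathrm{out}(j)}$ fixed, because $w$ is separated.

We can therefore choose local coordinates $(\lambda_j,c_j,\eta,u_j)$ at $o$, where $\eta$ is a tuple of functions of $\boldsymbol\theta$. In these coordinates put $\partial_1=\partial/\partial\lambda_j$ and $\partial_2=\partial/\partial c_j$. These derivations commute and kill $L_j$. Each has the form
$$\partial-\frac{\partial u_j}{\partial_zu_j}\,\partial_z,$$
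where $\partial$ is an $F_{-1}$-linear combination of the original $\boldsymbol\theta$-derivatives. So both preserve $F_{j-1}$. (For $j=0$ the second term is zero.)

Suppose $v_{j+1}$ is algebraic over $F_j$. Extend $v_j$ to a transcendence basis $\{v_j\}\sqcup\mathcal B\subseteq L_j$ of $F_j$ over $F_{j-1}$, and let $F=F_{j-1}(\mathcal B)$. This field is stable under $\partial_1$ and $\partial_2$, since they kill $\mathcal B$. The element $v_j$ is transcendental over $F$, and
$$v_{j+1}=g_{j+1}(\lambda_jv_j+c_j)$$
is algebraic over $F(v_j)$. It also satisfies $\partial_1v_{j+1}=v_j\,\partial_2v_{j+1}$.

By Lemma 9, for some $N$ the elements $u_{j+1}^iv_{j+1}^l$ $(0\le i,l\le N)$ are linearly dependent over $\ker\partial_2$. Their $\partial_2$-Wronskian therefore vanishes. But $\partial_2u_{j+1}=1$, so this Wronskian is the Taylor series of $\mathrm{Wr}_N(g_{j+1})\circ u_{j+1}$. By (2) its constant term is nonzero. This contradiction proves the Claim.

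Finally, the assumed identity gives $v_k=a_k^{-1}(z)\in F_0\subseteq F_{k-1}$, contradicting the Claim. ∎

## 6. Proposition 7 in case (A)

We shall find parameters for which all complex branches of the computation (1) lie on one connected curve. An identity on the real branch would then hold on every branch, which is impossible.

### Special values

Put $Q_j(U,V)=Q(U,V)$ if $\ell_j$ has exponent $+1$, and $Q_j(U,V)=Q(V,U)$ otherwise. Thus $Q_j(u_j,v_j)=0$ in (1).

Let $\Sigma_0\subset\mathbb C$ be the finite set of roots of the leading coefficients and discriminants of $Q$ with respect to each of its two variables. Then
$$\mathcal C_j=\{(u,v):Q_j(u,v)=0,\ u\notin\Sigma_0\}\longrightarrow\mathbb C\setminus\Sigma_0,\qquad (u,v)\mapsto u,$$
is a connected covering of degree at least $2$. On the compact Riemann surface of $Q$, the finite critical values of both coordinates lie in $\Sigma_0$.

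Choose a finite set $\Sigma$ with $\Sigma_0\subseteq\Sigma\subset\mathbb C$ such that, on this surface,
$$\text{if one coordinate lies in }\Sigma_0\cup\{\infty\},\text{ the other lies in }\Sigma\cup\{\infty\}.\tag{3}$$

### Choosing the base points

Let $\mathbf k\subset\mathbb C$ be a countable algebraically closed field containing $\Sigma$ and the coefficients of $Q$. Fix $p_1,\dots,p_n\in I$ algebraically independent over $\mathbf k$. This fixes all the $b_\sigma$.

If $Q(u,v)=0$, then each of $u,v$ is algebraic over the field generated over $\mathbf k$ by the other. In particular, $b_\sigma\notin\mathbf k$. So we can choose second roots $e_\sigma\ne b_\sigma$ with
$$Q(e_{\alpha^-},b_{\alpha^+})=0=Q(b_{\alpha^-},e_{\alpha^+}).$$
For a chart $\sigma$ of index $\alpha$, both $b_\sigma$ and $e_\sigma$ are algebraic over $\mathbf k(p_\alpha)$. Neither lies in $\mathbf k$, so neither lies in $\Sigma$. For every $j$,
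$$Q_j\ \text{ vanishes at }\ (e_{\mathrm{in}(j)},b_{\mathrm{out}(j)}),\quad (b_{\mathrm{in}(j)},b_{\mathrm{out}(j)}),\quad (b_{\mathrm{in}(j)},e_{\mathrm{out}(j)}).\tag{4}$$

If $\sigma,\tau$ have different indices and $s,s',s''\in\Sigma$, then
$$(e_\tau-b_\tau)(s'-b_\sigma)\ne(s''-b_\tau)(s-b_\sigma).\tag{5}$$
Indeed, $b_\sigma$ is transcendental over $\mathbf k(b_\tau,e_\tau)$. If equality held, comparing coefficients of $b_\sigma$ would give $e_\tau=s''$.

Now let the scales $m=(m_\sigma)$ range over $\mathbb T=(\mathbb C^*)^{2n}$. For $1\le j<k$ put $\sigma_j=\mathrm{out}(j)$ and $\tau_j=\mathrm{in}(j+1)$. These charts have different indices, and
$$a_j(v)=b_{\tau_j}+\lambda_j(v-b_{\sigma_j}),\qquad \lambda_j=m_{\tau_j}/m_{\sigma_j}.$$
Call the unordered pair $\{\sigma_j,\tau_j\}$ the *type* of $j$. We need three observations.

* Consecutive values of $j$ have different types. Indeed $\tau_j\ne\sigma_{j+1}$, and $\tau_j\ne\tau_{j+1}$ because $w$ is separated.
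* If $i$ and $j$ have the same type, then $a_j=a_i^{\pm1}$.
* If they have different types, some scale occurs in $\lambda_i$ but not in $\lambda_j$. So $\lambda_i$ can range over $\mathbb C^*$ while $\lambda_j$ keeps any prescribed nonzero value.

### Step 1: generically, no branch joins two special values

Fix $1\le r<k$ and $s\in\Sigma$. For $r\le j<k$, let $Z_j$ be the set of tuples $(m,v_r,\dots,v_j)$ with $m\in\mathbb T$, $v_r=s$ and
$$(u_l,v_l)\in\mathcal C_l\quad\text{for }r<l\le j,\qquad\text{where }u_l=a_{l-1}(v_{l-1}).$$
Thus $Z_r\cong\mathbb T$. For $j>r$, the space $Z_j$ is the covering of
$$Z_{j-1}^\circ=\{u_j\notin\Sigma_0\}\subseteq Z_{j-1}$$
obtained by pulling back $\mathcal C_j$ along $u_j$.

**Claim.** *Each $Z_j$ is a connected smooth variety of dimension $2n$, and $u_{j+1}=a_j(v_j)$ is nonconstant on it.*

For $j=r$ this holds because $s\ne b_{\sigma_r}$. Let $j>r$, and assume the Claim for smaller values. Then $Z_{j-1}^\circ$ is nonempty and connected. The function $u_{j+1}$ takes distinct values on each fibre of $Z_j\to Z^\circ_{j-1}$, so it is nonconstant.

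To prove that $Z_j$ is connected, it suffices to map a nonempty connected curve into $Z_{j-1}^\circ$ so that the pulled-back covering is connected. We discard finitely many points of such curves whenever necessary. It is enough, for example, to find a curve parametrized by $\zeta\in\mathbb C^*$ on which $u_j$ is a nonconstant affine function of $\zeta$. The pullback is then $\mathcal C_j$ minus finitely many points. If $j=r+1$, varying $\lambda_r=\zeta$ gives such a curve.

Suppose $j\ge r+2$. Put $i=j-1$ if $j-1$ and $r$ have different types, and $i=j-2$ otherwise. Since consecutive types differ, in both cases $i>r$ and the types of $i$ and $r$ differ. Choose a curve $m(\zeta)$ on which
$$\lambda_i=\zeta,\qquad \lambda_r=\frac{e_{\tau_r}-b_{\tau_r}}{s-b_{\sigma_r}}.$$
Along it, $u_{r+1}=e_{\tau_r}$. We lift the curve to $Z_i$ so that $v_{r+1},\dots,v_i$ are *independent of $\zeta$* and $v_i\ne b_{\sigma_i}$:

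* If $i=r+1$, let $v_i$ be a root of $Q_i(e_{\tau_r},\cdot)$ other than $b_{\sigma_i}$.
* If $i>r+1$, put $v_l=b_{\sigma_l}$ for $r<l<i$, and $v_i=e_{\sigma_i}$. This is allowed by (4), because $a_l(b_{\sigma_l})=b_{\tau_l}$ for every choice of scales.

On the lifted curve,
$$u_{i+1}=b_{\tau_i}+\zeta(v_i-b_{\sigma_i})$$
is a nonconstant affine function of $\zeta$. If $i=j-1$, we are done.

If $i=j-2$, lifting once more maps $\mathcal C_{j-1}$, minus finitely many points, into $Z_{j-1}$. On this curve $u_j=a(v_{j-1})$, where $a=a_{j-1}=a_r^{\pm1}$ is a fixed affine map. By (5) we have $a_r(\Sigma)\cap\Sigma=\varnothing$, and hence $a(\Sigma_0)\cap\Sigma_0=\varnothing$.

The finite critical values of $u_j$ on the compactified curve lie in $a(\Sigma_0)$. By Lemma 5, the pullback of $\mathcal C_j$ is connected. This proves the Claim.

By the Claim, the subvariety $\{u_{j+1}\in\Sigma_0\}$ of $Z_j$ has dimension less than $2n$. So it projects into a proper algebraic subset of $\mathbb T$. There are only finitely many triples $(r,s,j)$, and the positive real points are Zariski dense in $\mathbb T$. We can therefore fix positive real scales $m$, and with them $\boldsymbol\theta\in\Theta^n$, such that:

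> **(∗)** There is no sequence $v_r,\dots,v_j$, with $1\le r\le j<k$, for which $v_r\in\Sigma$, $\ (a_{l-1}(v_{l-1}),v_l)\in\mathcal C_l$ for $r<l\le j$, and $a_j(v_j)\in\Sigma_0$.

### Step 2: the curve of all branches is connected

With these parameters fixed, let
$$Y_j=\{(u_1,v_1,\dots,v_j):(u_l,v_l)\in\mathcal C_l\text{ for }1\le l\le j\},\qquad\text{where }u_{l+1}=a_l(v_l).$$
This is a smooth algebraic curve on which $u_1$ is everywhere a local coordinate. We show by induction that it is connected. The curve $Y_1=\mathcal C_1$ is connected.

Suppose $Y_j$ is connected, with $j<k$. The functions $u_1,v_1,\dots,v_j,u_{j+1}$ extend to nonconstant meromorphic functions on its smooth compactification. Let $q$ be a point of the compactification with $u_{j+1}(q)\in\Sigma_0$. We claim that
$$v_r(q)\notin\Sigma\cup\{\infty\}\quad\text{and}\quad u_r(q)\notin\Sigma_0\cup\{\infty\}\qquad(1\le r\le j).$$
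Use descending induction on $r$. Since $u_{r+1}(q)$ is finite, so is $v_r(q)$. By (∗) and the inductive hypothesis, $v_r(q)\notin\Sigma$. The assertion about $u_r(q)$ then follows from (3).

Hence $q\in Y_j$, and $u_1$ is a local coordinate at $q$. Since $v_r(q)\notin\Sigma_0$, the implicit function theorem expresses each $u_r$ near $q$ as a holomorphic function of $v_r$. So $u_1$ is a holomorphic function of $u_{j+1}$ near $q$, and $q$ is not a critical point of $u_{j+1}$.

Thus $u_{j+1}$ has no critical value in $\Sigma_0$. By Lemma 5, $Y_{j+1}$ is connected.

### Conclusion

Suppose $w(\boldsymbol\theta,z)=z$ on a nonempty open subset of $D_w$. Since $w$ is analytic and $D_w$ is connected, the identity holds on all of $D_w$. In particular, it holds for our chosen parameters and all real $z$ near $0$.

At $z=0$ we have $u_l=b_{\mathrm{in}(l)}\notin\Sigma_0$ for all $l$. So for small real $z$, the computation (1) traces an arc in $Y_k$ on which
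$$a_k(v_k)=a_0^{-1}(u_1).$$
Since $Y_k$ is connected, this equation holds on all of $Y_k$. But $\mathcal C_k$ has degree at least $2$, so $Y_k$ contains two points with the same $u_1$ and different $v_k$. This is a contradiction. ∎

This completes the proof of Proposition 7, and with it the proofs of Theorems 1 and 2.

## References

[A] J. Ax, On Schanuel's conjectures, *Ann. of Math.* 93 (1971), 252–268.

[ABCC] M. Aldi, J. Buffkin II, C. Cline and S. Cox, Sparse systems of functions and quasi-analytic classes, arXiv:2312.03238.

[BV] D. Bajpai and D. J. Velleman, Anonymity in predicting the future, *Amer. Math. Monthly* 123 (2016); arXiv:1508.06865.

[C] S. D. Cohen, The group of translations and positive rational powers is free, *Quart. J. Math.* 46 (1995), 21–93.

[CCL] B. Cody, S. Cox and K. Lee, Sparse analytic systems, *Forum Math. Sigma* 11 (2023), e58.

[CE] S. Cox and M. Elpers, How robustly can you predict the future?, *Canad. J. Math.* 75 (2023); arXiv:2208.09722.

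[HT1] C. S. Hardin and A. D. Taylor, A peculiar connection between the axiom of choice and predicting the future, *Amer. Math. Monthly* 115 (2008), 91–96.

[HT2] C. S. Hardin and A. D. Taylor, *The Mathematics of Coordinated Inference*, Springer, 2013.

[MRZ] A. Medini, D. Repovš and L. Zdomskyy, Non-meager free sets and independent families, *Proc. Amer. Math. Soc.* 145 (2017), 4061–4073.

[P] D. Panazzolo, PSL(2,C), the exponential and some new free groups, arXiv:1509.00783.

[W] S. White, The group generated by $x\mapsto x+1$ and $x\mapsto x^p$ is free, *J. Algebra* 118 (1988), 408–422.
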